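\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\Aut}{Aut}

\title{Soft groups of large nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi$ be a projective plane of order $n$.
A collineation group of $\Pi$ is called soft if it fixes a flag and is transitive on the $n^3$ flags opposite to it.
Kantor observed that the known soft $p$-groups have nilpotency class at most five, and expected examples of large class to exist.
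We confirm this expectation.
For every prime $p$ there are soft $p$-groups of arbitrarily large class having no proper soft subgroup.
There are also soft groups of order exactly $n^3$ and class $2p$ for every odd $p$, and class eight for $p=2$.
For suitable $n$ these groups have class $2\log_pn$, which is the largest possible in a translation plane.
Moreover, we determine all soft $p$-groups of the Desarguesian planes, together with their classes.
For odd $p$, the number of planes of order $n$ with a soft group of order $n^3$ and class $2p$ is not bounded by a polynomial in $n$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $n=p^m$, and
\[
\kappa=\begin{cases}p&\text{if $p$ is odd,}\\ 4&\text{if $p=2$.}\end{cases}
\]
The commutator of two elements of a group $G$ is $[g,h]=ghg^{-1}h^{-1}$.
The lower central series of $G$ is given by $\gamma_1(G)=G$ and $\gamma_{i+1}(G)=[G,\gamma_i(G)]$.
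The \emph{class} of a nontrivial $p$-group $G$ is the largest $c$ such that $\gamma_c(G)\ne1$.

Let $(\infty,L_\infty)$ be a flag of a projective plane $\Pi$ of order $n$.
A flag $(P,\ell)$ is \emph{opposite} to it if $P\notin L_\infty$ and $\infty\notin\ell$.
There are $n^3$ such flags.
A collineation group $G$ of $\Pi$ is \emph{soft} if it fixes a flag and is transitive on the opposite ones.
In this case $|G|=n^3k$, where $k$ is the order of the stabilizer of an opposite flag.
We call $G$ \emph{sharp} if $k=1$, and \emph{minimal} if no proper subgroup of $G$ is soft.
Every sharp group is minimal.

Soft groups were introduced by Kantor in \cite{Kantor}.
Their interest lies in the fact that they can be described by simple conditions on three subgroups, from which the plane is recovered.
So they provide a group-theoretic way to search for projective planes, and it is useful to know which groups such a search has to cover.
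The basic example is the group generated by the translations and the shears of a semifield plane, which is sharp and has class two.
In the introduction of \cite{Kantor} it is noted that no known soft $p$-group has class greater than five, and that soft $p$-groups of large class are likely to exist.

The groups considered here arise by twisting the basic example with an automorphism of the semifield.
The idea of twisting a regular group by a field automorphism is not new.
Groups acting regularly on all but one of the points at infinity of a translation plane, not necessarily linear over the kernel, were studied in \cite{BM,JW}.
The closest earlier work is that of Feng and Li \cite{FL}, who, following \cite{BG}, studied the point-regular groups of the Payne derived symplectic quadrangles.
They found regular groups involving a field automorphism of order $p$, whose class grows linearly with $p$.
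For $p$ odd, our sharp groups of the Desarguesian plane are the counterpart for projective planes of the groups in \cite{FL}.

In Section~\ref{sec:soft} we take a presemifield with an automorphism $\sigma$ of order $s$, a power of $p$, and find all soft subgroups of the group generated by the translations, the shears and $\sigma$.
In Section~\ref{sec:class} we prove that those inducing all of $\la\sigma\ra$ have class exactly $2s$.
The last section deals with the Desarguesian planes and with the semifield planes recently found in \cite{KSZ}.
The results are collected in Theorem~\ref{t:main}.
It shows that the class of minimal soft $p$-groups is unbounded for each fixed $p$, and that the class of sharp soft $p$-groups is unbounded as $p$ varies.

We do not decide whether the class of \emph{sharp} soft $p$-groups is unbounded for a \emph{fixed} $p$.
By Corollary~\ref{c:des}, such groups cannot be found in Desarguesian planes.

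\section{A family of soft groups}\label{sec:soft}

Let $(S,+,*)$ be a presemifield of order $n$; that is, $S$ is an $m$-dimensional $\F_p$-space and $*$ is a bilinear product without zero divisors.
The affine points of the related plane $\Pi(S)$ are the pairs $(X,Y)\in S^2$, and its affine lines have equations $X=c$ and $Y=a*X+b$.
Let $L_\infty$ be the line at infinity, and $\infty$ the common point of the lines $X=c$.

Put $V=S^2$.
For $v=(x,y)\in V$ and $z\in S$ consider the collineation
\[
u(v,z)\colon (X,Y)\mapsto(X+x,\ Y+y*X+z).
\]
If $v'=(x',y')$, then
\[
u(v,z)\,u(v',z')=u(v+v',\,z+z'+y*x').
\]
So these collineations form a group $U$ of order $n^3$, and
\begin{equation}\label{e:comm}
[u(v,z),u(v',z')]=u(0,\omega(v,v')),\qquad \omega(v,v')=y*x'-y'*x.
\end{equation}
Since $S$ has no zero divisors,
\begin{equation}\label{e:onto}
\omega(V,w)=S\quad\text{for every }w\in V\setminus\{0\}.
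\end{equation}
The center of $U$ is $Z=\{u(0,z)\colon z\in S\}$, which will be identified with $S$.
Likewise $U/Z$ will be identified with $V$.
For an $\F_p$-subspace $W$ of $V$ define
\[
U_W=\{u(w,z)\colon w\in W,\ z\in S\}.
\]

Let $F_0$ be the flag formed by $(0,0)$ and the line $Y=0$.
Its image under $u((x,y),z)$ consists of the point $(x,z)$ and the line of slope $y$ through that point.
Hence $U$ is regular on the flags opposite to $(\infty,L_\infty)$.

Now let $\sigma$ be an automorphism of $(S,+,*)$ whose order $s$ is a power of $p$, and put $D=\sigma-1$.
Then $D^s=0$.
Both $\sigma$ and $D$ act on $V$ coordinatewise.
The collineation $(X,Y)\mapsto(\sigma X,\sigma Y)$, again denoted by $\sigma$, fixes $F_0$ and satisfies
\[
\sigma\,u(v,z)\,\sigma^{-1}=u(\sigma v,\sigma z).
\]
Therefore $U\la\sigma\ra$ is a soft group of order $n^3s$.
The $Z$-orbits of opposite flags correspond to the vectors of $V$, and $u(v,z)\sigma^i$ acts on them as
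\begin{equation}\label{e:action}
w\mapsto v+\sigma^iw.
\end{equation}

The next lemma is in the spirit of Foulser's results on planar $p$-elements \cite{Foulser}.
We include a proof.

\begin{lem}\label{l:nil}
We have $D^{s-1}\neq0$ on $S$. In particular, $s\le m$.
\end{lem}
\begin{proof}
Let $e\le s$ be the least positive integer such that $D^e=0$.
Suppose $e=i+j$ with $i,j>0$.
Choose $x,y\in S$ such that $D^ix\ne0=D^{i+1}x$ and $D^jy\ne0=D^{j+1}y$.
For all $a,b\in S$,
\[
D(a*b)=Da*b+a*Db+Da*Db.
\]
So $D^e(x*y)$ is a linear combination of terms $D^hx*D^ly$ with $h+l\ge e$.
All of them vanish except for $(h,l)=(i,j)$, and we get
\[
0=D^e(x*y)=\binom ei\,D^ix*D^jy.
\]
Hence $p$ divides $\binom ei$ for $0<i<e$, which means that $e$ is a power of $p$.
Then $\sigma^e=1+D^e=1$, and so $e=s$.
Finally, $e\le m$ because $D$ is a nilpotent endomorphism of an $m$-dimensional space.
\end{proof}

Let $W$ be a $\sigma$-invariant $\F_p$-subspace of $V$, and $v\in V$.
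We say that the pair $(W,v)$ is \emph{admissible} if $|V/W|\le s$ and the affine map
\[
\alpha\colon V/W\to V/W,\qquad w+W\mapsto v+\sigma w+W,
\]
permutes the elements of $V/W$ in a single cycle.
In this case we define
\[
G_{W,v}=U_W\la g\ra,\qquad\text{where } g=u(v,0)\sigma.
\]
This is a group, since $U_W$ is normal in $U\la\sigma\ra$.

Any subgroup $G$ of $U\la\sigma\ra$ satisfies $UG=U\la\sigma'\ra$ for some power $\sigma'$ of $\sigma$.
So the following result describes all soft subgroups of $U\la\sigma\ra$.

\begin{thm}\label{t:soft}
The soft subgroups $G$ of $U\la\sigma\ra$ such that $UG=U\la\sigma\ra$ are precisely the groups $G_{W,v}$ with $(W,v)$ admissible.
Moreover,
\[
G_{W,v}\cap U=U_W\quad\text{and}\quad |G_{W,v}|=\frac{n^3s}{|V/W|}.
\]
\end{thm}
\begin{proof}
Assume that $(W,v)$ is admissible.
The $U_W$-orbits of opposite flags correspond to the elements of $V/W$, and by \eqref{e:action} $g$ acts on them as $\alpha$.
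Hence $G_{W,v}$ is soft.
The order of $\alpha$ is $|V/W|$, a divisor of $s$.
So $g^s\in U$ acts trivially on $V/W$, that is, $g^s\in U_W$.
Since $g^i\in U$ only if $s$ divides $i$, we obtain $G_{W,v}\cap U=U_W$ and $|G_{W,v}|=s|U_W|$.

Conversely, let $G$ be soft with $UG=U\la\sigma\ra$.
Put $G_0=G\cap U$, and let $W$ be the image of $G_0$ in $V$.
As $G_0$ is normal in $G$, the subspace $W$ is $\sigma$-invariant.
From $s|G_0|=|G|\ge n^3$ and Lemma~\ref{l:nil} we get
\[
|V/W|\le|U:G_0|\le s\le m<n,
\]
whence $|W|>n$.

Let $\lambda\colon S\to\F_p$ be a nonzero linear form.
By \eqref{e:onto}, $\lambda\circ\omega$ is a nondegenerate alternating form on $V$.
Its totally isotropic subspaces have at most $n$ elements, so it does not vanish on $W\times W$.
As $\lambda$ is arbitrary, the elements $\omega(w,w')$ with $w,w'\in W$ span $S$.
By \eqref{e:comm}, $Z\le G_0$, and therefore $G_0=U_W$.

It follows that $G$ contains an element $g=u(v,0)\sigma$, and $G=U_W\la g\ra$.
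The transitivity of $G$ implies that $\alpha$ is a single cycle.
\end{proof}

\begin{prop}\label{p:index}
An admissible pair with $|V/W|=p^j$ exists if and only if $p^j\le\min\{s,\kappa\}$.
\end{prop}
\begin{proof}
Let $(W,v)$ be admissible with $j\ge1$.
The affine map $\alpha$ has order $p^j$, and is represented by a matrix $I+N$ of size $j+1$ over $\F_p$, with $N$ nilpotent.
Then $N^{p^{j-1}}\neq0=N^{j+1}$, so $p^{j-1}\le j$.
This forces $j=1$ or $p=j=2$; that is, $p^j\le\kappa$.

For the converse there are three cases.

\noindent\textbf{Case 1}: $j=0$.
Take $W=V$.

\noindent\textbf{Case 2}: $j=1$ and $s\ge p$.
Take a hyperplane $W$ containing $DV$, and $v\notin W$.
Then $\alpha$ is a nontrivial translation of $V/W\cong\F_p$.

\noindent\textbf{Case 3}: $p=j=2$ and $s\ge4$.
Since $D$ has a Jordan block of size at least two, there is a $\sigma$-invariant subspace $W$ of codimension two such that $D$ is nonzero on $V/W$.
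Take $v$ with $Dv\notin W$.
Then $v$ and $Dv$ give a basis of $V/W$, and $D^2v\in W$.
Modulo $W$ the map $\alpha$ acts as
\[
0\mapsto v\mapsto Dv\mapsto v+Dv\mapsto0.\qedhere
\]
\end{proof}

\begin{prop}\label{p:min}
Let $(W,v)$ be admissible and $|V/W|=\kappa$.
Then $G_{W,v}$ is a minimal soft group of order $n^3s/\kappa$.
\end{prop}
\begin{proof}
Let $H$ be a soft subgroup of $G=G_{W,v}$.
The group $G/U_W$ is a cyclic $p$-group, and its maximal subgroup acts on $V/W$ as $\la\alpha^p\ra$, which is intransitive.
Hence $U_WH=G$, and so $UH=U\la\sigma\ra$.
By Theorem~\ref{t:soft} and Proposition~\ref{p:index}, $|H|\ge n^3s/\kappa=|G|$.
\end{proof}

\section{The class of $G_{W,v}$}\label{sec:class}

We now compute the class of the groups in Theorem~\ref{t:soft}.
It depends neither on the presemifield nor on the admissible pair.

\begin{lem}\label{l:top}
If $(W,v)$ is admissible, then $D^{s-1}W\ne0$.
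\end{lem}
\begin{proof}
The $\alpha$-orbit of $0$ lies in the $\F_p[D]$-submodule of $V/W$ generated by $v+W$.
So $V=W+\F_p[D]v$, and $D^s=0$ gives
\[
D^{s-1}V=D^{s-1}W+\F_pD^{s-1}v.
\]
On the other hand, $D^{s-1}V=D^{s-1}S\times D^{s-1}S$ has dimension at least two by Lemma~\ref{l:nil}.
\end{proof}

\begin{thm}\label{t:class}
For every admissible pair $(W,v)$ the group $G=G_{W,v}$ has class $2s$.
\end{thm}
\begin{proof}
If $s=1$, then $G=U$ and the statement follows from \eqref{e:comm}.
Assume $s\ge2$.

The group $G/Z$ is generated by its abelian normal subgroup $W$ and by the image of $g$, which acts on $W$ as $\sigma$.
Hence
\begin{equation}\label{e:quot}
\gamma_i(G)Z/Z=D^{i-1}W\qquad(i\ge2).
\end{equation}
In particular, $T=\gamma_{s+1}(G)$ is contained in $Z$.
The group $U_W$ centralizes $Z$, and $g$ acts on $Z$ as $\sigma$.
Therefore
\begin{equation}\label{e:center}
\gamma_{s+1+i}(G)=D^iT\qquad(i\ge0),
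\end{equation}
and $\gamma_{2s+1}(G)=1$.
It remains to show that $D^{s-1}T\ne0$.

By Lemma~\ref{l:top} and \eqref{e:quot}, there is $h=u(w,z)\in\gamma_s(G)$ such that $0\ne w\in D^{s-1}W$.
Note that $\sigma w=w$.
By Lemma~\ref{l:nil} and \eqref{e:onto} we can choose $v'\in V$ such that
\[
D^{s-1}\omega(v',w)\ne0.
\]
Since $G$ is transitive in the action \eqref{e:action}, it contains an element of the form $g'=u(v',z')\sigma^i$.
Using \eqref{e:comm},
\[
g'h{g'}^{-1}=u(v',z')\,u(w,\sigma^iz)\,u(v',z')^{-1}=u\bigl(w,\ \sigma^iz+\omega(v',w)\bigr).
\]
Thus $[g',h]\in T$ is the element
\[
t=\omega(v',w)+(\sigma^i-1)z
\]
of $Z$.
As $(\sigma^i-1)z\in DS$, we have $D^{s-1}t=D^{s-1}\omega(v',w)\neq0$.
By \eqref{e:center}, $\gamma_{2s}(G)\ne1$.
\end{proof}

If $s=m$, then the class in Theorem~\ref{t:class} cannot be exceeded in any translation plane of the same order.

\begin{prop}\label{p:upper}
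A soft $p$-group of a translation plane or dual translation plane of order $p^m$ has class at most $2m$.
\end{prop}
\begin{proof}
The notion of a soft group is self-dual, so we may consider a translation plane.
If it is Desarguesian, then every line is a translation line; otherwise the translation line is unique \cite[Section~3.1]{Dembowski}.
In both cases the group fixes a translation line, and hence normalizes the related translation group.
The latter is elementary abelian and regular on the affine points.
So our group embeds in $\AGL(2m,p)$.
A Sylow $p$-subgroup of $\AGL(2m,p)$ is isomorphic to the group of unitriangular matrices of size $2m+1$ over $\F_p$, which has class $2m$.
\end{proof}

\section{Desarguesian and non-Desarguesian examples}

In a Desarguesian plane there are no soft $p$-groups other than those found above.

\begin{cor}\label{c:des}
Let $G$ be a soft $p$-group of $\PG(2,n)$ of order $n^3k$, and let $s$ be the order of its image in $\Aut(\F_n)$.
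Then $G$ is conjugate in $\PGaL(3,n)$ to a group $G_{W,v}$, its class is $2s$, and $s\le\kappa k$.
In particular, if $G$ is sharp, then its class is $2$ or $2p$ for $p$ odd, and $2$, $4$ or $8$ for $p=2$.
\end{cor}
\begin{proof}
Take $S=\F_n$, and let $\Sigma$ be the Sylow $p$-subgroup of the cyclic group $\Aut(\F_n)$.
The group $\PGaL(3,n)$ is flag-transitive, and the stabilizer of $(\infty,L_\infty)$ has order $n^3(n-1)^2m$.
So $U\Sigma$ is a Sylow $p$-subgroup of this stabilizer, and up to conjugation $UG=U\la\sigma\ra$ for some $\sigma\in\Sigma$ of order $s$.
Now apply Theorems~\ref{t:soft} and \ref{t:class}, and note that $s/k=|V/W|\le\kappa$ by Proposition~\ref{p:index}.
\end{proof}

To obtain many non-Desarguesian examples we use the presemifields of K\"olsch, Santonastaso and Zhou, which we now recall.
Let $q$ be odd and $r\ge1$.
Put $K_i=\F_{q^{2^i}}$ for $0\le i\le r$, $E=K_r$, and $n=|E|^2$.
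Let $T_i$ be the trace of $E$ over $K_i$.
For $i\ge1$ let $\tau_i$ be the nontrivial automorphism of $K_i$ over $K_{i-1}$.
Fix a nonsquare $d\in\F_q$, and elements $\lambda_i\in K_i^*$ such that $\tau_i(\lambda_i)=-\lambda_i$.
Denoting by $e_1,e_2$ the standard basis of $E^2$, define
\[
c_i^\circ=\lambda_{i+1}e_1\ \ (1\le i<r),\qquad c_r^\circ=e_2,\qquad
C_i=\bigoplus_{j=i+1}^rK_jc_j^\circ\ \ (0\le i\le r).
\]
Let $\mathcal T$ be the set of all tuples $\mathfrak t=(a,b,c_1,\dots,c_r)$ of vectors in $E^2$ such that
\[
a\in e_1+C_0,\qquad b\in\lambda_1e_1+C_0,\qquad c_i\in c_i^\circ+C_i\quad(1\le i\le r).
\]
For $\mathfrak t\in\mathcal T$ and $x,y\in E^2$ put $x\cdot y=x_1y_1+x_2y_2$, and
\begin{align*}
f_{\mathfrak t}(x)&=T_0(x\cdot a)\,a-d\,T_0(x\cdot b)\,b+\sum_{i=1}^r\lambda_i\,\tau_i\bigl(T_i(x\cdot c_i)\bigr)\,c_i,\\
x*_{\mathfrak t}y&=\bigl(x\cdot y,\ f_{\mathfrak t}(x)_1y_2-f_{\mathfrak t}(x)_2y_1\bigr).
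\end{align*}

\begin{prop}[{\cite[Theorem 3.3, Corollary 4.2, Lemmas 4.3 and 4.4]{KSZ}}]\label{p:ksz}
The set $\mathcal T$ has $n^r$ elements.
For each $\mathfrak t\in\mathcal T$, $S_{\mathfrak t}=(E^2,+,*_{\mathfrak t})$ is a presemifield of order $n$.
Fewer than $n^4$ tuples give presemifields in the same isotopy class.
\end{prop}

\begin{prop}\label{p:many}
Let $p$ be odd, $r\ge1$, and $m=2^{r+1}p$.
There are more than $n^{r/p-4}$ pairwise nonisomorphic projective planes of order $n=p^m$ having a sharp soft group of class $2p$.
\end{prop}
\begin{proof}
Take $q=p^p$, and let $\sigma$ be the automorphism $x\mapsto x^{p^{2^r}}$ of $E$.
Both $\sigma$ and its restriction to $\F_q$ have order $p$.
Choose a nonsquare $d$ of $\F_p$, and nonzero elements $\lambda_i\in\F_{p^{2^i}}$ such that $\lambda_i^{p^{2^{i-1}}}=-\lambda_i$.
Since $[\F_q:\F_p]=p$ is odd, $d$ is a nonsquare in $\F_q$ and $\tau_i(\lambda_i)=-\lambda_i$.

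Let $\sigma$ act on $E^2$ coordinatewise.
It fixes $d$, every $\lambda_i$ and every $c_i^\circ$.
So it acts semilinearly on each $\F_q$-space $C_i$, and by Galois descent it fixes exactly $|C_i|^{1/p}$ of its vectors.
Therefore $\sigma$ fixes $|\mathcal T|^{1/p}=n^{r/p}$ tuples of $\mathcal T$.

Let $\mathfrak t$ be one of them.
Since $\sigma$ commutes with every $T_i$ and $\tau_i$, it commutes with $f_{\mathfrak t}$.
Hence $\sigma$ is an automorphism of $S_{\mathfrak t}$ of order $p$.
By Proposition~\ref{p:index} and Theorems~\ref{t:soft} and \ref{t:class}, $\Pi(S_{\mathfrak t})$ has a sharp soft group of class $2p$.
Two semifield planes are isomorphic only if their presemifields are isotopic \cite{Albert}, so the bound follows from Proposition~\ref{p:ksz}.
\end{proof}

We can now state the main result.

\begin{thm}\label{t:main}
Let $p$ be a prime, and let $\kappa=p$ for $p$ odd, $\kappa=4$ for $p=2$.
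\begin{enumerate}[$(i)$]
\item Let $s\ge\kappa$ be a power of $p$, and $n=p^m$ with $m$ a multiple of $s$.
Then $\PG(2,n)$ has a minimal soft $p$-group of order $n^3s/\kappa$ and class $2s$.
In particular, the class of minimal soft $p$-groups is unbounded.
\item For $s=\kappa$ this group is sharp.
Its class, which is $2p$ for $p$ odd and $8$ for $p=2$, is the largest class of a sharp soft group of a Desarguesian plane of characteristic $p$.
\item For $m=s$, no soft $p$-group of a translation plane or dual translation plane of order $n$ has larger class than the group in $(i)$.
\item For $p$ odd, the number of isomorphism classes of planes of order $n=p^m$ having a sharp soft group of class $2p$ is not bounded by any polynomial in $n$.
\end{enumerate}
\end{thm}
\begin{proof}
If $s$ divides $m$, then $\F_n$ has an automorphism of order $s$.
By Proposition~\ref{p:index} there is an admissible pair with $|V/W|=\kappa$.
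The group $G_{W,v}$ has the properties in $(i)$ by Proposition~\ref{p:min} and Theorem~\ref{t:class}.
Statement $(ii)$ follows from Corollary~\ref{c:des}, and $(iii)$ from Proposition~\ref{p:upper}.
For $(iv)$, let $r$ tend to infinity in Proposition~\ref{p:many}.
\end{proof}

\begin{rem}
Each plane used above is a semifield plane, and so it also admits the soft group $U$ of class two.
We do not know whether there are planes that admit soft $p$-groups, but only ones of large class.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Albert}
A.~A. Albert, Finite division algebras and finite planes,
\emph{Proc. Sympos. Appl. Math.} \textbf{10} (1960), 53--70.

\bibitem{BG}
J.~Bamberg and M.~Giudici, Point regular groups of automorphisms of generalised quadrangles,
\emph{J. Combin. Theory Ser. A} \textbf{118} (2011).

\bibitem{BM}
M.~Biliotti and G.~Menichetti, On a generalization of Kantor's likeable planes,
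\emph{Geom. Dedicata} \textbf{17} (1985).

\bibitem{Dembowski}
P.~Dembowski, \emph{Finite Geometries}, Springer, 1968.

\bibitem{FL}
T.~Feng and W.~Li, The point regular automorphism groups of the Payne derived quadrangle of symplectic type,
\emph{J. Combin. Theory Ser. A} \textbf{179} (2021).

\bibitem{Foulser}
D.~A. Foulser, Planar collineations of order $p$ in translation planes of order $p^r$,
\emph{Geom. Dedicata} \textbf{5} (1976).

\bibitem{JW}
N.~L. Johnson and F.~W. Wilke, Translation planes of order $q^2$ that admit a collineation group of order $q^2$,
\emph{Geom. Dedicata} \textbf{15} (1984).

\bibitem{Kantor}
W.~M. Kantor, Soft planes and groups, arXiv:2408.11923.

\bibitem{KSZ}
L.~K\"olsch, P.~Santonastaso and Y.~Zhou, Superpolynomially many nonisotopic semifields of odd characteristic, arXiv:2612.31060.

\end{thebibliography}

\end{document}
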